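\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{conjecture*}{Conjecture}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\leg}[2]{\bigl(\tfrac{#1}{#2}\bigr)}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}

\title{Integral Fibers of Rank Zero in the Legendre Family}
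\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Caro and Pasten showed that the Legendre elliptic surface has infinitely many fibers of rank zero if there are infinitely many Mersenne primes. We prove this unconditionally, with integer values of the parameter. More generally, for all integers $d\neq0$ and $r\geq0$, the $2$-Selmer group of $y^2=x(x-d)(x-dn)$ has dimension exactly $r+2$ for infinitely many integers $n$. The proof combines $2$-descent with the Maynard--Tao sieve. We give applications to Euler's concordant forms and to elliptic curves with a point of order $4$.
\end{abstract}

\maketitle

\section{Introduction}

It is an old problem to compare the rank of a family of elliptic curves with the ranks of its members. Let $\cE$ be an elliptic curve over $\Q(T)$ with nonconstant $j$-invariant, and let $\cE_t$ be its fiber at $t\in\Q$. Silverman \cite{Sil83} proved that $\rk\cE_t(\Q)\geq\rk\cE(\Q(T))$ for all but finitely many $t$, and he conjectured \cite{Sil85} that the two ranks differ by at most one for almost all integers $t$. When $\cE$ has multiplicative reduction at a finite value of $T$, the root numbers of the fibers should be equidistributed \cite{Helfgott}, and so the two ranks should agree for half of all integers. Even the following much weaker statement is open in general (see \cite{CP,Zywina}).

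\begin{conjecture*}
There are infinitely many $t\in\Q$ such that $\rk\cE_t(\Q)=\rk\cE(\Q(T))$.
\end{conjecture*}

The most classical test case is the Legendre family. We consider it together with its constant quadratic twists,
\begin{equation}\label{curve}
E_{d,n}:\quad y^2=x(x-d)(x-dn),
\end{equation}
where $d$ is a fixed nonzero integer and $n\neq0,1$ is the parameter. These families have generic rank zero. In \cite{CP}, Caro and Pasten proved the conjecture for the Legendre surface on the assumption that there are infinitely many Mersenne primes. In \cite{Zywina}, Zywina gave the first unconditional example of a surface satisfying the conjecture. His surface is a different one, and his parameters are rational numbers built from three-term progressions of primes.

A rational parameter has a numerator and a denominator, so one can choose it using theorems on prime values of linear forms in two variables. An integer parameter offers no such freedom. A descent on $E_{d,n}$ requires the factorizations of both $n$ and $n-1$, which is a question of twin prime type. Ordinary almost-prime sieves meet the parity problem here, since the root number of $E_{d,n}$ involves the parity of the number of prime factors of $n(n-1)$.

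In this paper, we prove the conjecture for every family \eqref{curve}, and we do so with integer parameters. The only deep analytic input is the theorem of Maynard and Tao that, among sufficiently many admissible linear forms, some two are simultaneously prime infinitely often \cite{May15,May16}. That theorem does not say which two. We therefore construct forms for which \emph{every} pair leads to a curve with the desired Selmer group. The method realizes every dimension that the rational $2$-torsion allows.

\begin{theorem}\label{main}
There is an absolute constant $k$ with the following property. Let $d\neq0$, $r\geq0$ and $N\geq1$ be integers, let $c\in\{0,1\}$, and let $\eta\in\{-1,1\}$. For all sufficiently large $X$, there are $\gg X/(\log X)^k$ integers $n$ such that
\begin{enumerate}
\item $2\leq\eta n\leq X$ and $n\equiv c\pmod N$.
\item $\dim_{\F_2}\Sel_2(E_{d,n})=r+2$.
\item The torsion subgroup of $E_{d,n}(\Q)$ is isomorphic to $(\Z/2\Z)^2$.
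\end{enumerate}
\end{theorem}

Since $E_{d,n}(\Q)/2E_{d,n}(\Q)$ embeds in $\Sel_2(E_{d,n})$, the case $r=0$ gives the following at once.

\begin{corollary}\label{rankzero}
For every integer $d\neq0$, there are infinitely many positive integers $n$, and infinitely many negative integers $n$, such that $E_{d,n}(\Q)\cong(\Z/2\Z)^2$. In particular, each of the curves
\[
y^2=x(x-1)(x-n),\qquad y^2=x(x+1)(x+n)
\]
has rank zero for infinitely many positive integers $n$.
\end{corollary}

Our first application is to a problem of Euler. Let $A$ and $B$ be distinct nonzero integers. The forms $u^2+Aw^2$ and $u^2+Bw^2$ are called \emph{concordant} if both are squares for some nonzero integers $u,w$, and \emph{discordant} otherwise. Euler asked which pairs are concordant; see \cite[Chapter XVI]{Dickson} for the early history, much of which concerns $A=1$. Ono \cite{Ono} studied pairs with a fixed ratio $B/A$, which correspond to the quadratic twists of a single curve. We can instead fix $A$.

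\begin{theorem}\label{euler}
Let $A\neq0$ be an integer. For all sufficiently large $X$, there are $\gg X/(\log X)^k$ positive integers $B\leq X$ such that $u^2+Aw^2$ and $u^2+Bw^2$ are discordant. In particular, $u^2+w^2$ and $u^2+nw^2$ are discordant for infinitely many positive integers $n$.
\end{theorem}

The congruence condition in Theorem \ref{main} also lets us treat the universal elliptic curve with a point of order $4$.

\begin{theorem}\label{four}
There are infinitely many positive integers $t$ for which the elliptic curve $y^2+xy+ty=x^3+tx^2$ has rank zero over $\Q$.
\end{theorem}

The proof draws on two bodies of earlier work. Tuples of integers that are divisible by their differences were introduced by Heath-Brown \cite{HB} to study consecutive integers. Such tuples have been combined with small gap theorems by Goldston, Graham, Pintz and Y{\i}ld{\i}r{\i}m \cite{GGPY} and by Banks, Pollack and Pomerance \cite{BPP}. On the algebraic side, we view Selmer groups as intersections of Lagrangian subspaces and alter them one prime at a time, as in \cite{CSS,MR,PR,KMR}. Choosing auxiliary primes first and appealing to a theorem on prime values last is also the plan of \cite{CSS} and of Koymans and Pagano \cite{KP}. Our main new step is Proposition \ref{steer}, which controls $\binom k2$ Selmer groups at once even though they share their auxiliary primes.

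\begin{remark}
If $r\in\{0,1\}$, then the Cassels--Tate pairing shows that the curves in Theorem \ref{main} have $2^\infty$-Selmer corank $r$. The recent preprint \cite{OAI} asserts that an elliptic curve over $\Q$ with a rational point of order $2$ and with $2^\infty$-Selmer corank $r\leq1$ has algebraic and analytic rank $r$. Granting this, each family \eqref{curve} has infinitely many integral fibers of analytic rank zero, and infinitely many of algebraic and analytic rank one. Nothing else in this paper depends on \cite{OAI}.
\end{remark}

\section{Notation}

The letters $p,q,\ell,P$ denote primes, and $v$ denotes a place of $\Q$. We write $\ord_p$ for the $p$-adic valuation and $\leg{a}{p}$ for the Legendre symbol. The Hilbert symbol $[a,b]_v$ is written additively, with values in $\F_2$. All dimensions are taken over $\F_2$. Implied constants, and the meaning of ``sufficiently large'', may depend on all of the fixed data.

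We use the same letter for a nonzero number and its class modulo squares. If $T$ is a finite set of places containing $\infty$, then $V_T$ is the subgroup of $\Q^\times/\Q^{\times2}$ generated by $-1$ and the primes in $T$, so that $\dim V_T=|T|$. If $\cP$ is a finite set of primes, then $\langle\cP\rangle$ is the subgroup of $\Q^\times/\Q^{\times2}$ that it generates. A set of linear forms $F_i(u)=a_iu+b_i$ with integer coefficients is \emph{admissible} if no prime divides $\prod_iF_i(u)$ for every integer $u$.

\section{Prime Tuples and Selmer Groups}

We use the Maynard--Tao theorem in the following form, which is a special case of \cite[Theorem 3.4]{May16}. It supplies the constant $k$ in Theorem \ref{main}.

\begin{theorem}[Maynard]\label{maynard}
There is an absolute integer $k\geq2$ with the following property. Let $F_1,\dots,F_k$ be a fixed admissible set of distinct linear forms with positive integer coefficients. For all sufficiently large $Y$, there are $\gg Y/(\log Y)^k$ integers $u\in[Y,2Y]$ such that at least two of the $F_i(u)$ are prime.
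\end{theorem}

The next lemma is a variant of Heath-Brown's construction.

\begin{lemma}\label{tuple}
Let $K,N\geq1$, $c\in\{0,1\}$ and $\eta\in\{-1,1\}$. There are nonzero integers $h_1,\dots,h_K$ such that, whenever $i<j$, we have $\eta(h_j-h_i)>0$ and
\[
n_{ij}=\frac{h_j}{h_j-h_i}
\]
is an integer congruent to $c$ modulo $N$.
\end{lemma}

\begin{proof}
We first construct a decreasing tuple of positive integers for $c=0$, starting from $h_1=1$. Given such a tuple of length $K$, put $D=Nh_1\cdots h_K$ and pass to
\[
(D+h_1,\dots,D+h_K,D).
\]
Each old ratio changes by $D/(h_j-h_i)$, which is a multiple of $N$ because $h_j-h_i$ divides $h_j$. The new ratios are $-D/h_i$, and these are also multiples of $N$. This completes the induction.

Reversing the order of the tuple replaces each ratio $n_{ij}$ by $1-n_{ij}$, which handles $c=1$. Negating the tuple preserves the ratios and changes the signs of the differences, which gives either value of $\eta$.
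\end{proof}

We now recall the complete $2$-descent \cite[Chapter X]{AEC}. Fix an integer $d\neq0$, and put $H_v=(\Q_v^\times/\Q_v^{\times2})^2$. For $n\in\Q_v\setminus\{0,1\}$, the Kummer map is the injective homomorphism $E_{d,n}(\Q_v)/2E_{d,n}(\Q_v)\to H_v$ given by $(x,y)\mapsto(x,x-d)$ for $x\neq0,d$, and by
\begin{equation}\label{torsion}
(0,0)\mapsto(n,-d),\qquad(d,0)\mapsto(d,1-n).
\end{equation}
Let $L_v(n)$ be its image. This group has order $2$, $8$ or $4$ according as $v$ is $\infty$, $2$ or odd, so its dimension is half that of $H_v$. For $n\in\Q\setminus\{0,1\}$, the group $\Sel_2(E_{d,n})$ consists of the pairs $(a,b)\in(\Q^\times/\Q^{\times2})^2$ that lie in $L_v(n)$ for every $v$. The translation $x\mapsto x-d$ gives an isomorphism
\begin{equation}\label{symmetry}
E_{d,n}\cong E_{-d,1-n},
\end{equation}
which interchanges the two coordinates of the Kummer map.

Define a quadratic form on $H_v$ by
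\[
\phi_v(a,b)=[ad,-bd]_v=[a,b]_v+[a,-d]_v+[d,b]_v.
\]
Its polar form $[a,b']_v+[a',b]_v$ is nondegenerate. We call a subspace of a quadratic space \emph{Lagrangian} if it has half the total dimension and the quadratic form vanishes on it. It is important that $\phi_v$ does not depend on $n$.

\begin{lemma}\label{constant}
The subspace $L_v(n)$ is Lagrangian, and it is a locally constant function of $n\in\Q_v\setminus\{0,1\}$.
\end{lemma}

\begin{proof}
For $x\neq0,d$, we have $\phi_v(x,x-d)=[x/d,1-x/d]_v=0$. For each pair in \eqref{torsion}, one of $ad$ and $-bd$ is a square. This proves the first claim.

Every coset of $2E_{d,n}(\Q_v)$ is infinite, so it contains an affine point $(x,y)$ with $y\neq0$. If $n'$ is sufficiently close to $n$, then $x(x-d)(x-dn')$ is still a nonzero square, and hence $(x,x-d)\in L_v(n')$. Thus $L_v(n)\subset L_v(n')$ for all $n'$ near $n$, and these groups have the same order.
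\end{proof}

For $p\nmid2d$, define three subgroups of order $4$ in $H_p$ by
\begin{align*}
\sU_p&=\{(a,b):\ord_p(a)\text{ and }\ord_p(b)\text{ are even}\},\\
\sA_p&=\{(a,b):b=(-d)^{\ord_p(a)}\},\\
\sB_p&=\{(a,b):a=d^{\ord_p(b)}\}.
\end{align*}
All three are Lagrangian. Indeed, for each of their elements, either $ad$ and $-bd$ are both classes of units or one of them is a square.

\begin{lemma}\label{local}
Let $n\neq0,1$ be an integer, and let $p\nmid2d$.
\begin{enumerate}
\item If $p\nmid n(n-1)$, then $L_p(n)=\sU_p$.
\item If $p\mid n$, then $L_p(n)=\sA_p$, unless $\ord_p(n)$ is even and $\leg{-d}{p}=-1$, in which case $L_p(n)=\sU_p$.
\item If $p\mid n-1$, then $L_p(n)=\sB_p$, unless $\ord_p(n-1)$ is even and $\leg{d}{p}=-1$, in which case $L_p(n)=\sU_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first part is the standard description at an odd prime of good reduction, and the third follows from the second by \eqref{symmetry}. Suppose then that $p\mid n$, and let $(x,y)$ be a point with $x\neq0,d$.

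If $\ord_p(x)<0$, then $x$, $x-d$ and $x-dn$ have the same square class, so all are squares. If $\ord_p(x)=0$, then $x$ and $x-dn$ have the same class, so $x-d$ is a square. If $\ord_p(x)>0$, then $x-d$ has the class of $-d$. Together with \eqref{torsion}, this shows that every element of $L_p(n)$ either equals $(a,1)$ with $a$ a unit or has second coordinate $-d$.

If $\leg{-d}{p}=1$, it follows that $L_p(n)\subset\sA_p$, and equality holds because both groups have order $4$. If $\leg{-d}{p}=-1$, then $(n,-d)\in L_p(n)$ has nontrivial second coordinate. The elements with trivial second coordinate therefore form a subgroup of order $2$, which must be generated by $(\epsilon,1)$ for a nonsquare unit $\epsilon$. Hence $L_p(n)$ is generated by $(\epsilon,1)$ and $(n,-d)$. This group is $\sA_p$ if $\ord_p(n)$ is odd and $\sU_p$ if it is even.
\end{proof}

Since these local conditions depend so little on $n$, we can study Selmer groups before we have a curve to which they belong. Let $S$ be a finite set of places containing $\infty$ and the primes dividing $2d$.

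\begin{definition}
A \emph{system} is a family $\cL=(L_v)_{v\in S}$ of Lagrangian subspaces $L_v\subset H_v$. For disjoint finite sets $\cP,\cQ$ of primes outside $S$, let $\Sel(\cL;\cP,\cQ)$ be the group of pairs in $(\Q^\times/\Q^{\times2})^2$ that lie in $L_v$ for $v\in S$, in $\sA_p$ for $p\in\cP$, in $\sB_q$ for $q\in\cQ$, and in $\sU_p$ for all other $p$.
\end{definition}

Every $(a,b)\in\Sel(\cL;\cP,\cQ)$ satisfies $a\in V_S\langle\cP\rangle$ and $b\in V_S\langle\cQ\rangle$. The next lemma is of a well-known type (compare \cite{MR,KMR}), and we include its short proof.

\begin{lemma}\label{toggle}
Let $p\notin S\cup\cP\cup\cQ$, and put $\Sigma=\Sel(\cL;\cP,\cQ)$ and $\Sigma'=\Sel(\cL;\cP\cup\{p\},\cQ)$.
\begin{enumerate}
\item If $\leg{b}{p}=-1$ for some $(a,b)\in\Sigma$, then $\Sigma'$ is a subgroup of index $2$ in $\Sigma$.
\item Otherwise $\Sigma$ is a subgroup of index $2$ in $\Sigma'$, and $\ord_p(a)$ is odd for all $(a,b)\in\Sigma'\setminus\Sigma$.
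\end{enumerate}
The same holds for $\Sigma'=\Sel(\cL;\cP,\cQ\cup\{p\})$ with the roles of $a$ and $b$ interchanged. In particular,
\begin{equation}\label{parity}
\dim\Sel(\cL;\cP,\cQ)\equiv\dim\Sel(\cL;\emptyset,\emptyset)+|\cP|+|\cQ|\pmod2.
\end{equation}
\end{lemma}

\begin{proof}
Let $T=S\cup\cP\cup\cQ\cup\{p\}$, and give $H=\bigoplus_{v\in T}H_v$ the form $\phi=\sum_v\phi_v$. As $2,\infty\in T$, we have $\dim H=4|T|$. The group $V_T^2$ injects into $H$, and its image $\Gamma$ is Lagrangian by Hilbert reciprocity. We have $\Sigma=\Gamma\cap\Lambda$ and $\Sigma'=\Gamma\cap\Lambda'$, where the Lagrangians $\Lambda$ and $\Lambda'$ are the direct sums of the respective local conditions. The group $\sU_p\cap\sA_p$ consists of the pairs in $\sU_p$ with $b=1$. Hence $\Lambda_0=\Lambda\cap\Lambda'$ has codimension one in both $\Lambda$ and $\Lambda'$.

The form $\phi$ descends to the plane $\Lambda_0^\perp/\Lambda_0$, where its polar form is nondegenerate. It vanishes on the lines $\Lambda/\Lambda_0$ and $\Lambda'/\Lambda_0$, and therefore not on the third line. Since $\Gamma\cap\Lambda_0^\perp=(\Gamma+\Lambda_0)^\perp$, the image of $\Gamma\cap\Lambda_0^\perp$ in this plane has dimension
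\[
\dim H-\dim(\Gamma+\Lambda_0)-\dim(\Gamma\cap\Lambda_0)=\dim H-\dim\Gamma-\dim\Lambda_0=1.
\]
As $\phi$ vanishes on this image, it equals $\Lambda/\Lambda_0$ or $\Lambda'/\Lambda_0$. Thus one of $\Sigma,\Sigma'$ equals $\Gamma\cap\Lambda_0$, and the other contains it with index $2$. Finally, $\Gamma\cap\Lambda_0$ is cut out of $\Sigma$ by the condition $\leg{b}{p}=1$, and out of $\Sigma'$ by the condition that $\ord_p(a)$ be even. This proves (1) and (2). The argument for $\sB_p$ is identical, and \eqref{parity} follows by induction.
\end{proof}

\section{Proof of Theorem \ref{main}}

At least one of $d$ and $-d$ is not a square. The isomorphism \eqref{symmetry} replaces $(d,c,\eta)$ by $(-d,1-c,-\eta)$, so we assume throughout this section that
\begin{equation}\label{nonsquare}
-d\text{ is not a square.}
\end{equation}

The sieve will give us one large prime dividing $n$ and one dividing $n-1$. We first show that these two primes account exactly for the $2$-torsion points. As a result, we will need no information about their Legendre symbols.

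\begin{proposition}\label{twoprimes}
Let $n\neq0,1$ be an integer, and let $\cL=(L_v(n))_{v\in S}$. Let $\cP,\cQ$ be disjoint finite sets of primes outside $S$, and let $P,P'\notin S\cup\cP\cup\cQ$ be primes with $\ord_P(n)=\ord_{P'}(n-1)=1$. Suppose that $L_p(n)=\sA_p$ for $p\in\cP$, that $L_q(n)=\sB_q$ for $q\in\cQ$, and that $L_p(n)=\sU_p$ for all other $p\notin S\cup\{P,P'\}$. Then
\[
\dim\Sel_2(E_{d,n})=\dim\Sel(\cL;\cP,\cQ)+2,
\]
and the torsion subgroup of $E_{d,n}(\Q)$ is isomorphic to $(\Z/2\Z)^2$.
\end{proposition}

\begin{proof}
By Lemma \ref{local}, we have $\Sel_2(E_{d,n})=\Sel(\cL;\cP\cup\{P\},\cQ\cup\{P'\})$. This group contains both pairs in \eqref{torsion}. The pair $(n,-d)$ lies in $\sU_{P'}$, so it belongs to $\Sel(\cL;\cP\cup\{P\},\cQ)$. It does not belong to $\Sel(\cL;\cP,\cQ)$, because $\ord_P(n)$ is odd. By Lemma \ref{toggle}, adjoining $P$ raises the dimension by one. In the same way, the pair $(d,1-n)$ shows that adjoining $P'$ raises it by one more.

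The two pairs in \eqref{torsion} are independent, so no rational point has order $4$. By Mazur's theorem \cite{Mazur}, it remains to exclude a rational point of order $3$. Write its $x$-coordinate as $d\xi$. The $3$-division polynomial gives
\[
3\xi^4-4(1+n)\xi^3+6n\xi^2-n^2=0,
\]
so $3\xi\in\Z$. This equation can be rewritten as
\[
(n+2\xi^3-3\xi^2)^2=4\xi^3(\xi-1)^3.
\]
Hence $(6\xi-3)^2-9=36\xi(\xi-1)$ is the square of an integer, which forces $\xi\in\{0,1,\frac43,-\frac13\}$. These values give $n\in\{0,1,\frac{32}{27},-\frac5{27}\}$, a contradiction.
\end{proof}

We next choose the auxiliary primes. Those attached to an index $i$ will divide $n-1$ when $i$ is paired with a larger index, and they will divide $n$ when $i$ is paired with a smaller one. If each of them changed the local condition in both roles, then \eqref{parity}, summed over the three pairs in a triple of indices, would fix the parity of $r$. We avoid this by means of the sets $\cR_i$ below. Their primes will occur to the second power, so by Lemma \ref{local} they change the local condition only when they divide $n-1$.

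\begin{proposition}\label{steer}
Let $r\geq0$. For $1\leq i<j\leq k$, let $\cL^{ij}$ be a system, and suppose that the numbers $\dim\Sel(\cL^{ij};\emptyset,\emptyset)$ all have the same parity. Then there are pairwise disjoint finite sets $\cP_1,\cR_1,\dots,\cP_k,\cR_k$ of primes outside $S$ such that
\begin{enumerate}
\item $\leg{-d}{p}=-1$ and $\leg{d}{p}=1$ for every $p\in\cR_1\cup\dots\cup\cR_k$.
\item $\dim\Sel(\cL^{ij};\cP_j,\cP_i\cup\cR_i)=r$ whenever $i<j$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $V=V_S$, $s=\dim V$ and $\cQ_i=\cP_i\cup\cR_i$. For a square class $a$ that is prime to $\cQ_i$, write
\[
\sigma_i(a)=\Bigl(\leg{a}{q}\Bigr)_{q\in\cQ_i}\in\{\pm1\}^{\cQ_i}.
\]
We construct the sets in order of their index, subject to the additional conditions
\begin{equation}\label{extra}
\sigma_i\text{ is injective on }V,\qquad|\cQ_i|\text{ is even},\qquad|\cQ_i|>2s+r.
\end{equation}
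Suppose that this has been done for all $i<j$. By quadratic reciprocity, the Chinese Remainder Theorem and Dirichlet's theorem, there are infinitely many primes $p$ for which the character $\leg{\cdot}{p}$ of $V$ and the vectors $\sigma_i(p)$, $i<j$, take any prescribed values. Each prime chosen below is taken outside $S$ and distinct from all earlier ones.

We build $\cP_j$ by enlarging a set $\cP$ of primes, all of which satisfy $\leg{-d}{p}=-1$. At each stage we write $\Sigma_i=\Sel(\cL^{ij};\cP,\cQ_i)$ for $i<j$, and we maintain the following property:
\begin{equation}\label{invariant}
\text{if $(a,b)\in\Sigma_i$ and $b\in V$, then $(a,b)=(1,1)$.}
\end{equation}

\emph{Step 1: the initial set.} By \eqref{nonsquare}, the characters of $V$ that take the value $-1$ at $-d$ form the complement of a hyperplane, so they contain a basis $\chi_1,\dots,\chi_s$ of the dual of $V$. Choose primes $p_1,\dots,p_s$ that induce these characters, in such a way that $\sigma_i(p_1),\dots,\sigma_i(p_s)$ are independent modulo $\sigma_i(V)$ for each $i<j$. This is possible because $|\cQ_i|\geq2s$. Let $\cP=\{p_1,\dots,p_s\}$. Then each $\sigma_i$ is injective on $V\langle\cP\rangle$.

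Suppose that $(a,b)\in\Sigma_i$ and $b\in V$. The conditions $\sB_q$ for $q\in\cQ_i$ say that $\sigma_i(a)$ is trivial, so $a=1$. The conditions $\sA_p$ for $p\in\cP$ then say that $\chi_1(b)=\dots=\chi_s(b)=1$, so $b=1$. Thus \eqref{invariant} holds.

\emph{Step 2: adjoining one prime.} We claim that we can adjoin a prime $p$ to $\cP$, preserving \eqref{invariant}, so that for every $i<j$ the dimension of $\Sigma_i$ decreases by one if it exceeds $r$, and increases by one otherwise.

We require $p$ to induce the character $\chi_1$ on $V$, and we choose the vectors $z_i=\sigma_i(p)$ separately for each $i<j$. The class of $p$ modulo $4$ is fixed by $\chi_1(-1)$. By quadratic reciprocity, as $z_i$ varies, the character $\leg{\cdot}{p}$ of $V\langle\cQ_i\rangle$ runs exactly once through the extensions of $\chi_1$. By \eqref{invariant}, the projection $(a,b)\mapsto b$ maps $\Sigma_i$ isomorphically onto a subgroup $G_i\subset V\langle\cQ_i\rangle$ that meets $V$ trivially. Hence each character of $G_i$ is the restriction of $\leg{\cdot}{p}$ for exactly $2^{|\cQ_i|-\dim\Sigma_i}$ values of $z_i$.

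If $\dim\Sigma_i>r$, choose $z_i$ so that this restriction is nontrivial. By Lemma \ref{toggle}, the group $\Sigma_i$ is replaced by a subgroup of index $2$, and \eqref{invariant} persists.

If $\dim\Sigma_i\leq r$, then by \eqref{extra} more than $2^{2s}$ values of $z_i$ give the trivial restriction. For any of them, Lemma \ref{toggle} shows that the dimension increases by one, and that each new element $(a,b)$ has $\ord_p(a)$ odd. Suppose that a new element has $b\in V$. For a previously chosen $p'\in\cP$ we have $\leg{-d}{p'}=-1$, so the condition $\sA_{p'}$ says that $\ord_{p'}(a)$ is odd exactly when $\leg{b}{p'}=-1$. Therefore
\[
a=p\,a_0\,\pi(b),\qquad\text{where } a_0\in V\text{ and }\pi(b)=\prod_{\substack{p'\in\cP\\(b/p')=-1}}p'.
\]
The conditions $\sB_q$ for $q\in\cQ_i$ say that $\sigma_i(a)$ is trivial, so $z_i=\sigma_i(a_0\pi(b))$. As $(a_0,b)$ ranges over $V^2$, the right side takes at most $2^{2s}$ values, and these do not depend on $p$. We choose $z_i$ to avoid them. Then \eqref{invariant} persists, and the claim is proved.

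\emph{Step 3: conclusion.} After sufficiently many repetitions of Step 2, every $\Sigma_i$ has dimension $r$ or $r+1$. By \eqref{parity}, our hypothesis on the systems, and the evenness of each $|\cQ_i|$, these dimensions all have the same parity. They are therefore equal. After at most one more repetition they all equal $r$, and we let $\cP_j$ be the resulting set. (When $j=1$, only Step 1 is needed.)

By \eqref{nonsquare}, there are infinitely many primes $p$ with $\leg{-1}{p}=-1$ and $\leg{d}{p}=1$. Let $\cR_j$ consist of enough of these to make $|\cQ_j|$ even and larger than $2s+r$. The map $\sigma_j$ is injective on $V$ because $\cQ_j$ contains $p_1,\dots,p_s$. Thus \eqref{extra} holds for the index $j$, which completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $k$ be as in Theorem \ref{maynard}, and take $h_1,\dots,h_K$ from Lemma \ref{tuple} with $K=4^k$. Let $S$ consist of $\infty$, the primes up to $k$, and the primes dividing $2dNh_1\cdots h_K$. Since $h_j-h_i$ divides $h_j$, the prime factors of all the differences lie in $S$. The integers $n_{ij}$ are different from $0$ and $1$, so for $i<j$ we may define a system $\cL^{ij}$ by
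\[
L^{ij}_\infty=L_\infty(2\eta),\qquad L^{ij}_\ell=L_\ell(n_{ij})\quad\text{for primes }\ell\in S.
\]
Color the pair $\{i,j\}$ by the parity of $\dim\Sel(\cL^{ij};\emptyset,\emptyset)$. By Ramsey's theorem, there are $k$ indices all of whose pairs have the same color. We keep only these indices, relabel them as $1,\dots,k$ in order, and leave $S$ unchanged. Let $\cP_i$ and $\cR_i$ be given by Proposition \ref{steer}, and put
\[
m_i=\prod_{p\in\cP_i}p\prod_{p\in\cR_i}p^2.
\]

For an integer $t$ and $i<j$, define
\begin{equation}\label{nt}
n_{ij}(t)=\frac{t+h_j}{h_j-h_i},\qquad\text{so that}\qquad n_{ij}(t)-1=\frac{t+h_i}{h_j-h_i}.
\end{equation}
Let $W$ be a large power of the product of the primes in $S$. We take it to be divisible by $\ell Nh_i$ for all primes $\ell\in S$ and all $i$. If $W\mid t$, then $n_{ij}(t)=n_{ij}+t/(h_j-h_i)$ is an integer congruent to $c$ modulo $N$. By Lemma \ref{constant}, we can also arrange that $L_\ell(n_{ij}(t))=L^{ij}_\ell$ for all primes $\ell\in S$ whenever $W\mid t$. For large positive $t$, the numbers $n_{ij}(t)$ and $2\eta$ lie in the same component of $\mathbb{R}\setminus\{0,1\}$, so Lemma \ref{constant} gives $L_\infty(n_{ij}(t))=L^{ij}_\infty$ as well.

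The numbers $W,m_1,\dots,m_k$ are pairwise coprime. Choose $t_0>\max_i|h_i|$ with
\[
t_0\equiv0\pmod W,\qquad t_0+h_i\equiv m_i\pmod{m_i^2}\quad(1\leq i\leq k).
\]
Put $M=Wm_1^2\cdots m_k^2$, and define
\[
F_i(u)=\frac{Mu+t_0+h_i}{|h_i|\,m_i}\qquad(1\leq i\leq k).
\]
These forms have positive integer coefficients and distinct roots. To see that they are admissible, write $t=Mu+t_0$. If $\ell\in S$, then $(t+h_i)/h_i\equiv1\pmod\ell$, so $\ell\nmid F_i(u)$. If $p\mid m_i$, then $(t+h_i)/m_i\equiv1\pmod p$, while $t+h_j\equiv h_j-h_i\not\equiv0\pmod p$ for $j\neq i$. Hence every $F_i(u)$ is prime to $M$. A prime not dividing $M$ exceeds $k$, and each form has exactly one root modulo such a prime. This proves admissibility.

By Theorem \ref{maynard}, for large $Y$ there are $\gg Y/(\log Y)^k$ integers $u\in[Y,2Y]$ such that $P'=F_i(u)$ and $P=F_j(u)$ are prime for some $i<j$. Fix such $u,i,j$, and let $n=n_{ij}(Mu+t_0)$. By \eqref{nt},
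\[
n=\frac{|h_j|}{h_j-h_i}\,m_jP,\qquad n-1=\frac{|h_i|}{h_j-h_i}\,m_iP'.
\]
Both fractions are integers whose prime factors lie in $S$, and neither $P$ nor $P'$ divides $M$. Thus $\ord_P(n)=\ord_{P'}(n-1)=1$. By Lemma \ref{local} and the first part of Proposition \ref{steer}, for $p\notin S\cup\{P,P'\}$ we have
\[
L_p(n)=\begin{cases}
\sA_p&\text{if }p\in\cP_j,\\
\sB_p&\text{if }p\in\cP_i\cup\cR_i,\\
\sU_p&\text{otherwise, and in particular if }p\in\cR_j.
\end{cases}
\]
Proposition \ref{twoprimes} now shows that $E_{d,n}(\Q)$ has torsion subgroup $(\Z/2\Z)^2$ and that
\[
\dim\Sel_2(E_{d,n})=\dim\Sel(\cL^{ij};\cP_j,\cP_i\cup\cR_i)+2=r+2.
\]

For large $Y$, each of these integers $n$ satisfies $2\leq\eta n\leq3MY$. For fixed $i$ and $j$ the map $u\mapsto n$ is injective, so each $n$ arises from at most $\binom k2$ values of $u$. Taking $Y=X/(3M)$ completes the proof.
\end{proof}

\section{Proofs of Theorems \ref{euler} and \ref{four}}

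Both theorems follow from the case $r=0$ of Theorem \ref{main}, in which $E_{d,n}(\Q)\cong(\Z/2\Z)^2$.

\subsection{Concordant forms}

The forms $u^2+Aw^2$ and $u^2+Bw^2$ are associated with the curve $y^2=x(x+A)(x+B)$; see \cite{Ono}. When $B=An$, this curve is $E_{-A,n}$.

\begin{proof}[Proof of Theorem \ref{euler}]
Apply Theorem \ref{main} with $d=-A$, $r=0$, $N=1$ and $\eta$ equal to the sign of $A$. We obtain $\gg X/(\log X)^k$ positive integers $B=An\leq X$ for which $E=E_{-A,n}$ satisfies $2E(\Q)=0$. Suppose that $u^2+Aw^2$ and $u^2+Bw^2$ are both squares, with $uw\neq0$, and put $x=(u/w)^2$. Then $x$, $x+A$ and $x+B$ are rational squares, so $x$ is the first coordinate of an affine point of $E(\Q)$. This point has trivial image under the Kummer map over $\Q$. (If $x+A=0$, this follows from \eqref{torsion}, since then $d=x$ and $d^2(1-n)=x(x+B)$.) The point therefore lies in $2E(\Q)$, which is a contradiction.
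\end{proof}

\subsection{Curves with a point of order $4$}

The curve $C_t:y^2+xy+ty=x^3+tx^2$ is $2$-isogenous to a Legendre curve \cite[Lemma 11.1]{Ulmer}. We recall the computation in order to identify the twist.

\begin{proof}[Proof of Theorem \ref{four}]
Completing the square and translating $x$ by $t$ puts $C_t$ in the form
\[
y^2=x\bigl(x^2+(\tfrac14-2t)x+t^2\bigr).
\]
Its quotient by the subgroup generated by $(0,0)$ is $y^2=x(x-\frac14)(x-\frac14+4t)$. After translating $x$ by $\frac14$ and rescaling, this becomes $y^2=x(x+1)(x+16t)$, which is $E_{-1,16t}$. Isogenous curves have equal ranks, so the result follows from Theorem \ref{main} with $d=-1$, $r=0$, $N=16$, $c=0$ and $\eta=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BPP} W. Banks, P. Pollack and C. Pomerance, \emph{Symmetric primes revisited}, Integers \textbf{19} (2019), Paper A54.

\bibitem{CP} J. Caro and H. Pasten, \emph{On the fibres of an elliptic surface where the rank does not jump}, Bull. Aust. Math. Soc. \textbf{108} (2023); arXiv:2210.14181.

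\bibitem{CSS} J.-L. Colliot-Th\'el\`ene, A. N. Skorobogatov and P. Swinnerton-Dyer, \emph{Hasse principle for pencils of curves of genus one whose Jacobians have rational $2$-division points}, Invent. Math. \textbf{134} (1998), 579--650.

\bibitem{Dickson} L. E. Dickson, \emph{History of the Theory of Numbers}, Vol. II, Carnegie Institution, Washington, 1920.

\bibitem{GGPY} D. A. Goldston, S. W. Graham, J. Pintz and C. Y. Y{\i}ld{\i}r{\i}m, \emph{Small gaps between almost primes, the parity problem, and some conjectures of Erd\H{o}s on consecutive integers}, Int. Math. Res. Not. (2011), 1439--1450.

\bibitem{HB} D. R. Heath-Brown, \emph{The divisor function at consecutive integers}, Mathematika \textbf{31} (1984), 141--149.

\bibitem{Helfgott} H. A. Helfgott, \emph{On the behaviour of root numbers in families of elliptic curves}, arXiv:math/0408141.

\bibitem{KMR} Z. Klagsbrun, B. Mazur and K. Rubin, \emph{Disparity in Selmer ranks of quadratic twists of elliptic curves}, Ann. of Math. (2) \textbf{178} (2013), 287--320.

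\bibitem{KP} P. Koymans and C. Pagano, \emph{Hilbert's tenth problem via additive combinatorics}, arXiv:2412.01768.

\bibitem{May15} J. Maynard, \emph{Small gaps between primes}, Ann. of Math. (2) \textbf{181} (2015), 383--413.

\bibitem{May16} J. Maynard, \emph{Dense clusters of primes in subsets}, Compos. Math. \textbf{152} (2016), 1517--1554.

\bibitem{Mazur} B. Mazur, \emph{Modular curves and the Eisenstein ideal}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{47} (1977), 33--186.

\bibitem{MR} B. Mazur and K. Rubin, \emph{Ranks of twists of elliptic curves and Hilbert's tenth problem}, Invent. Math. \textbf{181} (2010), 541--575.

\bibitem{Ono} K. Ono, \emph{Euler's concordant forms}, Acta Arith. \textbf{78} (1996), 101--123.

\bibitem{OAI} OpenAI, \emph{A pointwise $2$-converse for elliptic curves with rational two-torsion}, preprint (2026), \texttt{github.com/openai/math}.

\bibitem{PR} B. Poonen and E. Rains, \emph{Random maximal isotropic subspaces and Selmer groups}, J. Amer. Math. Soc. \textbf{25} (2012), 245--269.

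\bibitem{Sil83} J. H. Silverman, \emph{Heights and the specialization map for families of abelian varieties}, J. Reine Angew. Math. \textbf{342} (1983), 197--211.

\bibitem{Sil85} J. H. Silverman, \emph{Divisibility of the specialization map for families of elliptic curves}, Amer. J. Math. \textbf{107} (1985), 555--565.

\bibitem{AEC} J. H. Silverman, \emph{The Arithmetic of Elliptic Curves}, 2nd ed., Graduate Texts in Mathematics 106, Springer, 2009.

\bibitem{Ulmer} D. Ulmer, \emph{Explicit points on the Legendre curve}, J. Number Theory \textbf{136} (2014), 165--194.

\bibitem{Zywina} D. Zywina, \emph{An elliptic surface with infinitely many fibers for which the rank does not jump}, arXiv:2502.01026.

\end{thebibliography}

\end{document}
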